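\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Classification and existence of all blow-up limits of radial solutions to Trudinger--Moser critical equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radial solutions with $k$ nodes of
\[
-\Delta u=\la ue^{u^2+\alpha|u|^\beta}\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
where $B$ is the unit disc, $\alpha,\la>0$ and $0<\beta<2$. Naimen classified sequences of nodal solutions assuming that the energy is bounded and that $\beta$ tends to a value in $(0,3/2)$. We remove both assumptions, allow every limit of $\beta$ in $[0,2]$, and show that each alternative in the resulting list occurs. This proves his conjecture on blow-up as $\beta\uparrow1$ and disproves his prediction that the asymptotic formulas change at $\beta=3/2$. Our estimates are uniform in $k$ and $\beta$. For bounded $\la$ they bound the Dirichlet energy by $4\pi k+C$. As $\beta\uparrow2$, the energy ceases to be quantized and the weak limit can have any amplitude. If also $k\to\infty$, singular Liouville profiles appear, and we determine exactly which ones.
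\end{abstract}

\section{Introduction}
We consider radial solutions of
\begin{equation}\label{p}
\begin{cases}
-\Delta u=\la ue^{u^2+\alpha|u|^\beta}&\text{ in }B,\\
u=0&\text{ on }\partial B,
\end{cases}
\end{equation}
in the unit disc $B\subset\mathbb R^2$. The number $\alpha>0$ is fixed, while $\la>0$ and $\beta\in(0,2)$ vary. We want to list all the ways in which such solutions lose compactness, and to show that the list cannot be shortened.

The growth $e^{u^2}$ is critical for the inequality of Trudinger \cite{T} and Moser \cite{M}. For positive solutions of equations with this growth, Druet \cite{D} proved that a sequence of bounded energy loses Dirichlet energy in multiples of $4\pi$. Druet and Thizy \cite{DT} refined this description. In the disc, Malchiodi and Martinazzi \cite{MM1} showed that positive solutions of $-\Delta u=\la ue^{u^2}$ have bounded energy, and a precise expansion was given in \cite{MM2}.

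Nodal solutions depend strongly on the term $|u|^\beta$. Adimurthi and Yadava proved that radial solutions with any number of nodes exist for small $\la$ if $\beta>1$ \cite{AY1}, and that no nodal radial solution exists for small $\la$ if $\beta\le1$ \cite{AY2}. Grossi and Naimen \cite{GN} found that, as $\beta\downarrow1$, the least energy nodal radial solutions form a tower of bubbles over a nontrivial weak limit. For nodal blow-up without radial symmetry, see \cite{GMNP,MTV}.

The closest work to ours is that of Naimen \cite{N}. His Theorem 1.1 classifies sequences of radial solutions with $k$ nodes and $(\la_n,\beta_n)\to(\la_*,\beta_*)$. For $k\ge1$ it assumes that the Dirichlet energy is bounded and that $0<\beta_*<3/2$. He conjectured that the asymptotic formulas are different for $\beta_*\ge3/2$ \cite[Remarks 1.4 and 3.5]{N}. He also conjectured that the alternatives of his theorem with $\beta_n\le1$ and $\la_*>0$ do occur \cite[Conjecture 6.5 and Remark 6.7]{N}. We settle these questions, and we also treat the endpoints $\beta_*=0,2$ and sequences with unboundedly many nodes.

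\subsection{Main theorems}
Put $h(s)=s^2+\alpha|s|^\beta$, $f(s)=se^{h(s)}$, $F(s)=\int_0^sf$, and
\[
I_{\la,\beta}(u)=\frac12\int_B|\nabla u|^2dx-\la\int_BF(u)\,dx .
\]
Let $S_{k,\la,\beta}$ be the set of nontrivial classical radial solutions $u=u(r)$ of \eqref{p} with exactly $k$ zeros in $(0,1)$. For limits we use the same notation with $\beta\in\{0,2\}$, where $|s|^0=1$. Given $u\in S_{k,\la,\beta}$, let $r_1<\dots<r_{k+1}=1$ be its zeros, let $r_0=0$, and set
\[
\mu_i=\max_{[r_{i-1},r_i]}|u|=|u(\rho_i)|,\qquad E_i=\int_{r_{i-1}}^{r_i}u'(r)^2r\,dr,
\]
with $\rho_i\in[r_{i-1},r_i)$. Finally, $\Lambda_j$ is the $j$-th radial Dirichlet eigenvalue of $-\Delta$ in $B$.

\begin{theorem}[Classification result]\label{A}
Let $k\ge0$, $\la_n>0$, $\beta_n\in(0,2)$, and let $u_n\in S_{k,\la_n,\beta_n}$ with $u_n(0)>0$. Then $\la_n<\Lambda_{k+1}$ and $(u_n)$ is bounded in $H^1_0(B)$. Along a subsequence, $(\la_n,\beta_n)\to(\la_*,\beta_*)\in[0,\infty)\times[0,2]$, the sign of $\beta_n-1$ is constant, and there are $N\in\{0,\dots,k+1\}$, $\zeta\in[0,1]$ and $u_0$ with the following properties.

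We have $\mu_{i,n}\to\infty$ exactly for $i\le N$, and $\mu_{i,n}^{\beta_n-2}\to\zeta$ for these $i$. Here $\zeta=0$ if $\beta_*<2$. Moreover $u_n\to u_0$ weakly in $H^1_0(B)$ and in $C^2_{\rm loc}(\overline B\setminus\{0\})$, and
\[
\int_B|\nabla u_n|^2dx\to\frac{4\pi N}{1+\alpha\zeta}+\int_B|\nabla u_0|^2dx,\qquad
I_{\la_n,\beta_n}(u_n)\to\frac{2\pi N}{1+\alpha\zeta}+I_{\la_*,\beta_*}(u_0).
\]
\begin{enumerate}
\item[(i)] If $N=k+1$, then $\la_*=0$, $u_0=0$, and either $k=0$ or $\beta_n>1$.
\item[(ii)] If $N\le k$, then $\la_*>0$ and $\mu_{N+1,n}\to m:=(-1)^Nu_0(0)\ge0$. If $m>0$, then $u_0\in S_{k-N,\la_*,\beta_*}$. If $m=0$, then $u_0=0$ and $\la_*=e^{-\alpha\eta}\Lambda_{k-N+1}$, where $\eta=0$ for $\beta_*>0$ and $\eta\in[0,1]$ for $\beta_*=0$. For $N=0$ the convergence holds in $C^2(\overline B)$.
\item[(iii)] If $1\le N\le k$, then one of the following holds:
\begin{enumerate}
\item[(a)] $\beta_*<1$, $N=1$ and $m=0$;
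\item[(b)] $\beta_*=1$, $\beta_n<1$, $N=1$ and $m\le\alpha/2$;
\item[(c)] $\beta_n=1$, $N=1$ and $m=\alpha/2$;
\item[(d)] $\beta_*=1$, $\beta_n>1$ and $m\ge\alpha/2$;
\item[(e)] $\beta_*=2$ and $\zeta=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $0<\beta_*<2$ these are the alternatives of \cite[Theorem 1.1]{N}, now without either hypothesis. There are no further restrictions.

\begin{theorem}[Every alternative occurs]\label{B}
Let $k\ge0$, and let $(\beta_n)\subset(0,2)$ be a convergent sequence for which the sign of $\beta_n-1$ is constant. Let $N,\zeta,\la_*,u_0$ be any data allowed by Theorem \ref{A}. Then there are $\la_n\to\la_*$ and $u_n\in S_{k,\la_n,\beta_n}$ which behave as in Theorem \ref{A} with these data.
\end{theorem}

Thus quantization holds for all $\beta_*<2$ and fails at $\beta_*=2$. In case (e), any radial solution of the limit problem, of any amplitude, can carry any number of bubbles. (A related limit, for the nonlinearity $ue^{|u|^{2-\e}}$, is mentioned without proof in \cite{GN}.)

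Next we let $k$ vary. For bounded $\la$, the energy is unbounded exactly when $k$ is.

\begin{theorem}[Energy bounds and unboundedly many nodes]\label{C}
For each $\Lambda>0$ there is $C=C(\alpha,\Lambda)$ such that every $u\in S_{k,\la,\beta}$ with $k\ge0$, $\la\le\Lambda$ and $\beta\in(0,2)$ satisfies
\begin{equation}\label{apriori}
\max\Big\{\frac{4\pi k}{1+\alpha}-C,\ 4\pi k-\frac{C}{2-\beta}\Big\}\le\int_B|\nabla u|^2dx\le4\pi k+C .
\end{equation}
Suppose $u_n\in S_{k_n,\la_n,\beta_n}$, $k_n\to\infty$ and $(\la_n,\beta_n)\to(\la_*,\beta_*)\in[0,\infty)\times[0,2]$. Then $\beta_n>1$ for large $n$, and a subsequence converges in $C^2_{\rm loc}(\overline B\setminus\{0\})$ to some $u_0$. If $\la_*=0$, then $u_0=0$. If $\la_*>0$, then either
\begin{enumerate}
\item[(i)] $u_0$ is a classical solution in $B$ and $\beta_*\in\{1,2\}$, with $|u_0(0)|\ge\alpha/2$ if $\beta_*=1$; or
\item[(ii)] $u_0$ is an unbounded solution in $B\setminus\{0\}$ with infinitely many zeros, and $\beta_*\in(1,2]$.
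\end{enumerate}
\end{theorem}

The slopes $4\pi$ and $4\pi/(1+\alpha)$ in \eqref{apriori} are optimal, by Theorem \ref{B} with $N=k+1$. We do not determine which singular solutions arise in (ii).

We turn to the shape of the bubbles. For $a\ge0$, let $Z_a$ be the unique solution of
\begin{equation}\label{Z}
-Z''-\frac1rZ'=e^Z\ \text{ in }(0,\infty),\qquad\sup Z=0,\qquad\lim_{r\to0}rZ'(r)=4a .
\end{equation}
Explicitly, $Z_0=\log(64/(8+r^2)^2)$ is the regular Liouville profile. For $a>0$,
\[
Z_a(r)=\log\frac{4A^2l^{A+2}r^{A-2}}{((A+2)l^A+(A-2)r^A)^2},\qquad A=2+4a,\quad l^2=8a(1+a).
\]
These singular profiles occur in the Lane--Emden problem \cite{GGP}. Whether they occur for \eqref{p} is one of the motivating questions of \cite{N}. The complete answer involves the increasing bijection $\Psi:[0,\infty)\to[1,\infty)$ given by
\[
\Psi(a)=1+2a+2a(1+a)\log(1+1/a),\qquad\Psi(0)=1.
\]
In the next two theorems we omit the index $n$ from quantities attached to $u_n$.

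\begin{theorem}[Limit profile and energy]\label{D}
Let $u_n\in S_{k_n,\la_n,\beta_n}$ with $k_n,\la_n$ arbitrary and $(0,2)\ni\beta_n\to\beta_*\in[0,2]$. Let $i=i_n\le k_n+1$, and suppose that $\mu_i\to\infty$, $\mu_1^{\beta-2}\to\zeta_1$ and $\mu_i^{\beta-2}\to\zeta$. Put $\kappa=h'(\mu_i)$, and define $\gamma>0$ and $a\ge0$ by
\begin{equation}\label{inv}
\la\kappa f(\mu_i)\gamma^2=1,\qquad\Psi(a)=\frac{1+\alpha\zeta}{1+\alpha\zeta_1}.
\end{equation}
Then
\[
\kappa\big(|u_n(\gamma r)|-\mu_i\big)\to Z_a\ \text{ in }C^2_{\rm loc}((0,\infty)),\qquad E_i\to\frac{2(1+2a)}{1+\alpha\zeta}.
\]
We have $a=0$ if $\beta_*<2$ or $(2-\beta_n)i_n\to0$. In general $a\le\Psi^{-1}(1+\alpha)$. For any given $\beta_n\uparrow2$, every $a\in[0,\Psi^{-1}(1+\alpha)]$ occurs.
\end{theorem}

\begin{theorem}[Concentration estimates]\label{E}
In Theorem \ref{D} assume $0<\beta_*<2$, and put $c_*=\alpha(1-\beta_*/2)$. Then
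\begin{equation}\label{E1}
\log\frac1{\la r_i^2}\sim c_*\mu_i^\beta,\qquad\mu_ir_i|u_n'(r_i)|\to2,
\end{equation}
and, if $i\le k_n$,
\begin{equation}\label{E2}
\mu_{i+1}\sim c_*\mu_i^{\beta-1},\qquad\la\rho_{i+1}^2f(\mu_{i+1})\mu_i\to4 .
\end{equation}
With $\mu_0=\infty$, both $E_i$ and $\mu_i\int_{r_{i-1}}^{r_i}\la|f(u_n)|r\,dr$ have the expansion
\begin{equation}\label{E3}
\frac{2}{1+\frac{\alpha\beta}2\mu_i^{\beta-2}}+(4+o(1))\frac{\mu_i}{\mu_{i-1}}+O(\mu_i^{-2})=2-\frac{\alpha\beta_*+o(1)}{\mu_i^{2-\beta}} .
\end{equation}
\end{theorem}

For bounded energy and $\beta_*<3/2$, the relations \eqref{E1}, \eqref{E2} and the right-hand side of \eqref{E3} were found in \cite{N}. The formulas of \cite[Theorem 1.6]{N} are deduced from them. Contrary to the prediction made there, they remain true for $3/2\le\beta_*<2$.

The value $3/2$ matters only at the next order. For $i\ge2$ and $\beta_*>1$, the interaction term $\mu_i/\mu_{i-1}$ in \eqref{E3} has order $\mu_i^{-(2-\beta)/(\beta-1)}$. This is always smaller than $\mu_i^{-(2-\beta)}$, and it exceeds the second correction $\mu_i^{-2(2-\beta)}$ when $\beta>3/2$.

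\subsection{Outline of the proof}
We use shooting in the Emden--Fowler variable $t=\log r$, as in Atkinson--Peletier \cite{AP}, McLeod--McLeod \cite{Mc} and Adimurthi--Yadava \cite{AY2}. A large solution is almost linear in $t$, except for one short turn in each nodal interval. The turn is described by the Liouville equation. In the spirit of \cite{AP}, we control it by the first integral of that equation.

We scale about the origin, and not about $\rho_i$ as in \cite{N}. The preceding bubble then enters only through the incoming slope, which is of order $(\rho_i/\gamma)^2$. The error of order $\rho_i/\gamma$ that causes the restriction $\beta_*<3/2$ does not appear.

The result is a recursion for heights and slopes with summable errors. Induction over nodal intervals is also used in \cite{N} and, for the Lane--Emden problem, in \cite{IS}. Here the concavity of $s\mapsto h(\sqrt s)$ makes the recursion telescope, which gives bounds independent of $k$, $\beta$ and the energy. As $\beta\uparrow2$, the recursion converges to a differential equation, and \eqref{inv} is its first integral. It is analogous to the adiabatic invariant of a particle bouncing between moving walls.

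\subsection{Organization, definitions and notations}
Sections \ref{s2} and \ref{s3} treat the nodal intervals with large height, and Section \ref{s4} treats the others. Section \ref{s5} proves the main theorems except for the existence statements, which are proved in Section \ref{s6}.

For $\xi>0$ let $U=U_{\xi,\beta}$ solve
\[
U''+U'/r+f(U)=0,\qquad U(0)=\xi,\quad U'(0)=0 .
\]
Since $U'^2/2+F(U)$ decreases, $U$ is global and the successive maxima $\xi=\mu_1>\mu_2>\cdots$ of $|U|$ decrease. By Sturm comparison with the Bessel function $J_0$, it has infinitely many simple zeros $R_1<R_2<\cdots$, and $R_j^2<\Lambda_j$ for $\beta\in(0,2)$. A function $u$ with $u(0)=\xi$ belongs to $S_{k,\la,\beta}$ if and only if $\la=R_{k+1}^2$ and $u(r)=U(R_{k+1}r)$.

The function $y(t)=U(e^t)$ solves
\begin{equation}\label{y}
y''+e^{2t}f(y)=0,\qquad\big(\tfrac12y'^2+e^{2t}F(y)\big)'=2e^{2t}F(y).
\end{equation}
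Let $t_i=\log R_i$, and let $\tau_i\in(t_{i-1},t_i)$ be the point where $|y|=\mu_i$. We set $t_0=\tau_1=-\infty$ and
\[
p_0=0,\qquad p_i=|y'(t_i)|,\qquad q_i=\mu_ip_{i-1},\qquad P_i=\mu_ip_i,\qquad\theta_i=\frac{\mu_{i+1}}{\mu_i}=\frac{q_{i+1}}{P_i}.
\]
In terms of $u$, we have $e^{2t_i}=\la r_i^2$, $e^{2\tau_i}=\la\rho_i^2$, $p_i=r_i|u'(r_i)|$ and $E_i=\int_{t_{i-1}}^{t_i}y'^2dt$. We also write
\[
\de=2-\beta,\qquad\om_i=\frac{4\mu_i}{h'(\mu_i)}=\frac2{1+\frac{\alpha\beta}2\mu_i^{-\de}},\qquad\e_i=\frac{\log\mu_i}{\mu_i^2}.
\]
If $\mu_i\ge1$, then $2/(1+\alpha)\le\om_i\le2$.

Unless stated otherwise, the constants $c,C>0$ and those implicit in $O(\cdot)$ and $\asymp$ depend only on $\alpha$. In particular they do not depend on $\beta\in(0,2)$, $\xi$ or $i$. Since $f$ is odd, we take $y>0$ on the nodal interval under study.

\section{Limit profile}\label{s2}
We start with the increasing part of a nodal interval. Its height need not be large.

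\begin{lemma}\label{up}
Let $i\ge2$, $p=p_{i-1}$, $\mu=\mu_i$ and $\tau=\tau_i$. Then
\begin{equation}\label{up1}
\frac\mu p\le\tau-t_{i-1}\le\frac\mu p+\frac12,\qquad2p\le e^{2\tau}f(\mu).
\end{equation}
If $p\le\mu$ and $p\mu\le6$, then $e^{2\tau}f(\mu)\le Cp$. Moreover $e^{2\tau}f(\mu)/p\to2$ as $p\mu+p/\mu\to0$.
\end{lemma}
\begin{proof}
Let $g=f(y)$ on $[t_{i-1},\tau]$ and $g=0$ to the left of this interval. Then $g$ is nondecreasing, and
\[
e^{-2t}(p-y'(t))=\int_0^\infty e^{-2\sigma}g(t-\sigma)\,d\sigma\qquad(t_{i-1}\le t\le\tau).
\]
The right-hand side is nondecreasing in $t$, so $p(1-e^{2(t-\tau)})\le y'(t)\le p$. Integration gives the first part of \eqref{up1}. Taking $t=\tau$, we get
\[
\frac p{e^{2\tau}f(\mu)}=\int_0^\infty e^{-2\sigma}\frac{g(\tau-\sigma)}{f(\mu)}\,d\sigma\le\frac12 .
\]
If $p\sigma\le\mu/2$, then $y(\tau-\sigma)\ge\mu-p\sigma$. Since $h'\le C(\mu+1/\mu)$ on $[\mu/2,\mu]$, it follows that
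\[
g(\tau-\sigma)/f(\mu)\ge(1-p\sigma/\mu)e^{-C\sigma(p\mu+p/\mu)}.
\]
This proves the other two assertions.
\end{proof}

Now consider a nodal interval with $\mu=\mu_i\ge2$ and $q_i\le3$. Put $\kappa=h'(\mu)\in[2\mu,2(1+\alpha)\mu]$, and define $T$ and $z$ by
\[
\kappa f(\mu)e^{2T}=1,\qquad z(s)=\kappa(y(T+s)-\mu)\quad(s_-<s<s_+),
\]
where $s_-=t_{i-1}-T$ and $s_+=t_i-T$. Then $z\le0$ and
\begin{equation}\label{z}
0\le-z''=e^{2s}\frac{f(\mu+z/\kappa)}{f(\mu)}\le e^{2s},\qquad z'(s_-)=4a_i,\qquad a_i:=\frac{q_i}{\om_i}\le C .
\end{equation}
The maximum point $s_0=\tau_i-T$ satisfies $e^{2s_0}\asymp a_i$ by Lemma \ref{up}; both sides vanish if $i=1$. Hence $s_0\le C$, and \eqref{z} gives
\begin{equation}\label{z2}
\begin{gathered}
4a_i-\tfrac12e^{2s}\le z'\le4a_i,\\
|z|\le C(1+|s|)\ \text{ for }s\le s_0,\qquad|z|\le\tfrac14e^{2s}\ \text{ for }s\ge s_0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{prof}
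Take any sequence of such intervals, with $\beta$ allowed to vary, for which $\mu\to\infty$ and $a_i\to a$. Then $s_\pm\to\pm\infty$ and $z(s)\to Z_a(e^s)$ in $C^2_{\rm loc}(\mathbb R)$.
\end{lemma}
\begin{proof}
At a finite endpoint $z=-\kappa\mu$, so \eqref{z2} gives $s_\pm\to\pm\infty$. Since $|h''|\le C$ on $[1,\infty)$, we have $f(\mu+z/\kappa)/f(\mu)\to e^z$ uniformly for bounded $z$. By \eqref{z} and \eqref{z2}, a subsequence converges in $C^2_{\rm loc}$ to a solution $z_*\le0$ of $-z_*''=e^{2s+z_*}$ with $z_*'(-\infty)=4a$.

If $a>0$, then $s_0$ is bounded and $\max z_*=0$. If $a=0$, then $s_0\to-\infty$ and $|z_*|\le e^{2s}/4$. In both cases $z_*(\log r)$ solves \eqref{Z}, which determines it.
\end{proof}

\section{Limit energy}\label{s3}
We first compute the effect of one nodal interval.

\begin{proposition}\label{one}
There is $M_0=M_0(\alpha)$ such that, if $\mu=\mu_i\ge M_0$ and $q_i\le3$, then
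\begin{gather}
P_i=q_i+\om_i+O(\mu^{-2}),\qquad E_i=P_i+q_i+O(\mu^{-2}),\label{one1}\\
2t_i=\frac{2\mu}{p_i}-h(\mu)-2\log\mu+O(1)\le-2\log\mu+C.\label{one2}
\end{gather}
\end{proposition}
\begin{proof}
We write $y=\mu+z/\kappa$. The concavity of $s\mapsto h(\sqrt s)$ gives $h(\mu)-h(y)\ge\kappa(\mu^2-y^2)/(2\mu)$. Therefore
\begin{equation}\label{key}
|z''|\le\frac y\mu\exp\Big(2s+\frac z2\Big(1+\frac y\mu\Big)\Big).
\end{equation}
Let $(b_-,b_+)$ be the interval on which $y>\mu/2$, with $b_-=-\infty$ if $i=1$.

\emph{Step 1. The region $y>\mu/2$.} There is $S=S(\alpha)>0$ such that, for $\mu\ge S$, the slope $z'$ reaches $-3$ at some point $s\le S$. Otherwise Lemma \ref{prof} would produce $Z_a$ with $rZ_a'\ge-3$ everywhere, whereas $rZ_a'\to-4-4a$ as $r\to\infty$.

For large $\mu$, \eqref{z2} gives $b_-<0<S<b_+$. By concavity, $z'\le-3$ and $z\le-3(s-S)$ for $s\ge S$. On $(S,b_+)$, \eqref{key} gives $|z''|\le e^{2s+3z/4}$. Together with \eqref{z} and \eqref{z2}, this yields
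\begin{equation}\label{dec}
|z''|\le Ce^{-|s|/4},\qquad|z'|\le C,\qquad|z|\le C(1+|s|)\qquad\text{on }(s_-,b_+].
\end{equation}
As $|z|\ge\mu^2$ where $y=\mu/2$, we get $|b_\pm|\ge c\mu^2$. Differentiating the equation, we find
\[
\Big(\frac12(z'+2)^2-z''\Big)'=z'z''\Big(1-\frac{h'(y)+1/y}\kappa\Big).
\]
The last factor is $O((1+|z|)\mu^{-2})$ on $(b_-,b_+)$. The numbers $z''(b_\pm)$ and $z'(b_-)-4a_i$ are $O(e^{-c\mu^2})$. Integration thus gives $(z'(b_+)+2)^2=(4a_i+2)^2+O(\mu^{-2})$. Since $z'(b_+)\le-3$,
\begin{equation}\label{slope}
z'(b_+)=-4-4a_i+O(\mu^{-2}).
\end{equation}

\emph{Step 2. The remaining descent.} We have $(z-sz')'=-sz''$, so $z(b_+)=b_+z'(b_+)+O(1)$ by \eqref{dec}. By concavity and \eqref{slope},
\[
z(s)\le(-4+C\mu^{-2})s+C\qquad(b_+\le s<s_+).
\]
Since $z\ge-\kappa\mu$, this forces $s\le C\mu^2$, and then $z\le-4s+C$. Also $z\le-\mu^2$ on this interval. Hence \eqref{key} gives $|z''|\le C(y/\mu)e^{-\mu y/2}$. Using $|ds/dy|\le\kappa/3$, we obtain
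\[
\int_{b_+}^{s_+}|z''|\,ds\le C\int_0^\infty ye^{-\mu y/2}dy\le C\mu^{-2}.
\]
Combining this with \eqref{dec} and \eqref{slope}, we conclude that
\begin{equation}\label{mom}
\kappa p_i=4+4a_i+O(\mu^{-2}),\qquad\int_{s_-}^{s_+}(|s|+|z|)|z''|\,ds\le C .
\end{equation}

\emph{Step 3. Conclusion.} Multiplying the first formula of \eqref{mom} by $\mu/\kappa=\om_i/4$ gives the expansion of $P_i$. Next,
\[
E_i=-\int_{t_{i-1}}^{t_i}yy''dt=\mu(p_{i-1}+p_i)+\kappa^{-2}\int_{s_-}^{s_+}z|z''|\,ds,
\]
which gives that of $E_i$.

By \eqref{mom}, $z(s_+)-s_+z'(s_+)=O(1)$, that is, $s_+=\mu/p_i+O(1)$. Adding $T=-\frac12h(\mu)-\log\mu+O(1)$ proves the equality in \eqref{one2}. The inequality follows from $2\mu/p_i\le\mu\kappa/2+C\le h(\mu)+C$.
\end{proof}

To pass to the next interval, put
\[
\Omega_i=\frac{2(\mu_i^2-\mu_{i+1}^2)}{h(\mu_i)-h(\mu_{i+1})},\qquad D_i=\om_i-\Omega_i .
\]
The numbers $2/\om_i$ and $2/\Omega_i$ are slopes of a tangent and of a chord of the concave function $h(\sqrt s)$. Hence
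\begin{equation}\label{conc}
\max\Big\{\om_{i+1},\frac2{1+\alpha\mu_i^{-\de}}\Big\}\le\Omega_i\le\om_i,\qquad0\le D_i\le\om_i-\om_{i+1}.
\end{equation}

\begin{lemma}\label{next}
Assume $\mu_i\ge M_0$ and $q_i\le3$, with $M_0$ enlarged if necessary. Then
\begin{equation}\label{next1}
e^{2\tau_{i+1}}f(\mu_{i+1})\asymp p_i,\qquad q_{i+1}=P_i-\Omega_i+O(\e_i),\qquad\theta_i\le\bar\theta,
\end{equation}
where $\bar\theta=1-1/(6+6\alpha)$. Moreover $\mu_{i+1}\ge p_i$, and $\mu_{i+1}/p_i\to\infty$ uniformly as $\mu_i\to\infty$.
\end{lemma}
\begin{proof}
Write $\mu=\mu_i$, $\nu=\mu_{i+1}$ and $p=p_i$. By \eqref{one1}, $c\le p\mu\le6$. From \eqref{up1} and \eqref{one2},
\[
2\le C\mu^{-2}(\nu/p)e^{2\nu/p+h(\nu)} .
\]
If $\nu/p$ stayed bounded as $\mu\to\infty$, the right-hand side would tend to zero. So $\nu/p\to\infty$, and Lemma \ref{up} gives the first part of \eqref{next1}.

Take logarithms in that relation and use \eqref{up1}, \eqref{one2} and $1\le\nu/p\le C\mu^2$. The result is
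\[
h(\mu)-h(\nu)=\frac{2(\mu+\nu)}p+O(\log\mu).
\]
Since $(\mu+\nu)/p\asymp\mu^2$, this means $p(\mu-\nu)=\Omega_i+O(\e_i)$, which is the second part. Finally,
\[
1-\theta_i=\frac{\Omega_i+O(\e_i)}{P_i}\ge\frac1{6(1+\alpha)}
\]
by \eqref{conc}.
\end{proof}

We can now remove the hypothesis $q_i\le3$.

\begin{proposition}\label{rec}
There is $M=M(\alpha)\ge\max\{M_0,e\}$ such that, whenever $\mu_i\ge M$, we have $q_i\le3$, $c\le P_i\le3$ and
\begin{equation}\label{rec1}
q_{i+1}=\sum_{j\le i}D_j+O(\e_i),\qquad P_i=\om_i+\sum_{j<i}D_j+O(\e_i).
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $i$, starting from $q_1=0$. Suppose $\mu_i\ge M$ and $q_j\le3$ for all $j\le i$. By \eqref{one1} and \eqref{next1},
\[
q_{j+1}=q_j+D_j+O(\e_j),\qquad\mu_{j+1}\le\bar\theta\mu_j\qquad(j\le i).
\]
The geometric decay gives $\sum_{j\le i}\e_j\le C\e_i$, and \eqref{rec1} follows with constants independent of $M$. By \eqref{conc} the sum telescopes, so $P_i\le\om_1+C\e_i\le3$ if $M$ is large. Thus $q_{i+1}=\theta_iP_i\le3$. The lower bound for $P_i$ follows from \eqref{one1}.
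\end{proof}

A direct computation gives
\begin{equation}\label{DG}
D_j=\frac{\alpha\beta}4\om_j\Omega_j\mu_j^{-\de}G(\theta_j),\qquad
\om_j-\om_{j+1}=\frac{\alpha\beta}4\om_j\om_{j+1}\mu_j^{-\de}(\theta_j^{-\de}-1),
\end{equation}
where
\[
G(\theta)=\frac2\beta\cdot\frac{1-\theta^\beta}{1-\theta^2}-1=\frac2{1-\theta^2}\int_\theta^1(s^{-\de}-1)s\,ds .
\]
The first expression for $G$ shows that $G\le\de/\beta$. In the second we use
\[
\de\log(1/s)\le s^{-\de}-1\le\de s^{-\de}\log(1/s).
\]
It follows that $G\ge c\de$ on $(0,\bar\theta]$. It also follows that $G(\theta)\sim\de/\beta$ as $\theta\to0$, uniformly for $\beta$ bounded away from $0$.

\begin{lemma}\label{cons}
Let $\mu_i\ge M$, with $M$ enlarged if necessary.
\begin{enumerate}
\item[(a)] We have $q_{i+1}\le C\min\{\mu_i^{-\de},\de i\}+C\e_i$ and $\mu_{i+1}\le C\mu_i^{\beta-1}+C\mu_i\e_i$. If $\beta\le1$, then $i=1$.
\item[(b)] If $\beta\ge1$, then $D_i\ge c\de\mu_i^{-\de}$ and $\mu_{i+1}\ge c\de\mu_i^{\beta-1}-C\mu_i\e_i$.
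\item[(c)] If $\mu_{i+1}\ge1$, then $\mu_{i+1}^{-\de}-\mu_i^{-\de}\to0$ uniformly as $\de\to0$.
\item[(d)] If $\beta\ge1$, then $2D_i\le\om_i-\om_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{DG}, $D_j\le\alpha\de\mu_j^{-\de}$. Moreover $\sum_{j\le i}\de\mu_j^{-\de}\le\de\mu_i^{-\de}/(1-\bar\theta^\de)\le C\mu_i^{-\de}$. The inequalities in (a) now follow from \eqref{rec1} and $\mu_{i+1}=\mu_iq_{i+1}/P_i$. For $\beta\le1$ they give $\mu_2\le C$, and we take $M$ larger than this constant. Part (b) follows in the same way from $G\ge c\de$.

If $\mu_{i+1}\ge1$ and $\de<1$, then (b) gives $\mu_{i+1}\ge c\de\mu_i^{1-\de}$. With $x=\mu_i^{-\de}\in(0,1]$ we obtain
\[
0\le\mu_{i+1}^{-\de}-x\le(c\de)^{-\de}x^{1-\de}-x,
\]
which proves (c).

For (d), let $\theta=\theta_i=e^{-L}$ and $\phi(x)=2x/(x+\frac{\alpha\beta}2\mu_i^{-\de})$. Then
\[
\om_i=\phi(1),\qquad\om_{i+1}=\phi(\theta^\de),\qquad\Omega_i=\phi\big(1/(1+G(\theta))\big).
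\]
Since $\phi$ is increasing and concave, it suffices to show $1/(1+G(\theta))\ge(1+\theta^\de)/2$. This inequality is equivalent to $\sinh((\beta-1)L)\le(\beta-1)\sinh L$, which holds for $1\le\beta\le2$.
\end{proof}

\section{Behavior of non-concentrating parts}\label{s4}
After the last bubble, the solution behaves like a new regular solution starting at the origin.

\begin{lemma}\label{tail}
Let $U_n=U_{\xi_n,\beta_n}$ with $\beta_n\to\beta_*\in[0,2]$. Let $N=N_n$ satisfy either $N=0$ or $\mu_{N,n}\to\infty$. Suppose that $\nu_n:=\mu_{N+1,n}\to m<\infty$ and $\nu_n^{\beta_n}\to\eta$. Let $X_1<X_2<\cdots$ be the zeros of the solution $V$ of
\[
V''+V'/r+V\exp(m^2V^2+\alpha\eta|V|^{\beta_*})=0,\qquad V(0)=1,\quad V'(0)=0 .
\]
Then $(-1)^NU_n/\nu_n\to V$ in $C^2_{\rm loc}((0,\infty))$, and in $C^2_{\rm loc}([0,\infty))$ if $N=0$. For each $j\ge1$,
\[
R_{N+j,n}\to X_j,\qquad\sum_{i=N+1}^{N+j}E_{i,n}\to m^2\int_0^{X_j}V'^2r\,dr .
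\]
If $m>0$, then $mV=U_{m,\beta_*}$. If $m=0$, then $V(r)=J_0(e^{\alpha\eta/2}r)$, where $\eta\in[0,1]$, and $\eta=0$ if $\beta_*>0$.
\end{lemma}
\begin{proof}
Put $\sigma_n=e^{\tau_{N+1}}$, which is $0$ if $N=0$. Otherwise Lemma \ref{next} gives $\sigma_n^2\le Cp_N/\nu_n\to0$. On $[\sigma_n,\infty)$ the function $V_n=(-1)^NU_n/\nu_n$ satisfies $|V_n|\le1$ and
\[
-rV_n'(r)=\int_{\sigma_n}^rg_n(V_n(s))s\,ds,\qquad g_n(v)=v\exp(\nu_n^2v^2+\alpha\nu_n^{\beta_n}|v|^{\beta_n}).
\]
The functions $g_n$ converge uniformly on $[-1,1]$ to the Lipschitz nonlinearity in the equation for $V$. Redefine $V_n=1$ on $[0,\sigma_n]$. Then $|V_n'|\le Cr$, with $C$ depending on the sequence. By the Arzel\`a--Ascoli theorem, uniqueness and the integral equation, $V_n\to V$ in $C^1_{\rm loc}([0,\infty))$. The equation gives the stated $C^2$ convergence.

The zeros of $V$ are simple, so the zeros converge. The energy beyond $\sigma_n$ therefore converges as claimed. The remaining energy is $\int_{t_N}^{\tau_{N+1}}y'^2dt\le p_N\nu_n\to0$. The last two assertions are read off from the equation for $V$.
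\end{proof}

\begin{lemma}\label{few}
Let $u\in S_{k,\la,\beta}$ with $\la\le\Lambda$, and let $K>0$. At most $C(\alpha,K,\Lambda)$ indices $i\le k+1$ satisfy $\mu_i<K$. The sum of $E_i$ over those $i\le k+1$ with $\mu_i<M$ is at most $C(\alpha,\Lambda)$.
\end{lemma}
\begin{proof}
Let $j$ be the first index with $\mu_j<K$. For $r\ge e^{\tau_j}$ we have $f(U)/U\le C(\alpha,K)$. Sturm comparison with a rescaling of $J_0$ bounds the number of zeros of $U$ in $(e^{\tau_j},\sqrt\Lambda]$.

For $K=M$, Proposition \ref{rec} gives $\int_{t_{j-1}}^{\tau_j}y'^2dt\le q_j\le3$. Also
\[
\int_{\tau_j}^{t_{k+1}}y'^2dt=\int_{\tau_j}^{t_{k+1}}e^{2t}yf(y)\,dt\le\Lambda Mf(M).\qedhere
\]
\end{proof}

\section{Proof of main theorems}\label{s5}

\begin{proof}[Proof of Theorem \ref{D}, except for the last sentence]
We have
\[
\om_i\to\om_*:=\frac2{1+\alpha\zeta},\qquad\om_1\to\om^*:=\frac2{1+\alpha\zeta_1}.
\]
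By Proposition \ref{rec} we may pass to a subsequence with $q_i\to q_*$. Lemma \ref{prof} and \eqref{one1} give the asserted profile and energy with $a=q_*/\om_*$. By Lemma \ref{cons}(a), $q_*=0$ if $\beta_*<2$ or $\de i\to0$. It remains to prove
\begin{equation}\label{goal}
\om_*\Psi(q_*/\om_*)=\om^* .
\end{equation}
This identifies $a$ independently of the subsequence, and it gives $\Psi(a)\le1+\alpha$. If $\beta_*<2$, then \eqref{goal} is clear. So let $\de\to0$.

Put $\tilde q_j=\sum_{l<j}D_l$. By \eqref{rec1}, $q_j=\tilde q_j+o(1)$ and $P_j=\om_j+\tilde q_j+o(1)$, uniformly for $j\le i$. Let $Q_n$ be the piecewise linear function with $Q_n(\om_j)=\tilde q_j$ for $j\le i$, extended continuously by constants outside $[\om_i,\om_1]$. It is nonincreasing and $1$-Lipschitz by \eqref{conc}. Along a subsequence $Q_n\to Q$ uniformly, with $Q(\om^*)=0$ and $Q(\om_*)=q_*$. If $\om_*=\om^*$, we are done, so assume $\om_*<\om^*$.

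By Lemma \ref{cons}(c), $\max_{j<i}(\om_j-\om_{j+1})\to0$. Write $L_j=\log(1/\theta_j)$. On any set of indices $j<i$ where $\de L_j\to0$ uniformly, \eqref{DG} gives
\begin{equation}\label{ratio}
\frac{D_j}{\om_j-\om_{j+1}}=(1+o(1))\frac{\chi(\theta_j)}{L_j},
\end{equation}
where
\[
\chi(\theta)=\frac2{1-\theta^2}\int_\theta^1s\log\frac1s\,ds=\frac12-\frac{\theta^2\log(1/\theta)}{1-\theta^2}.
\]
Note that $\chi\ge c$ on $(0,\bar\theta]$.

We claim that $Q>0$ on $(\om_*,\om^*)$. Otherwise $Q$ vanishes on some interval $[\om',\om'']\subset(\om_*,\om^*)$ of positive length. Consider the indices $j$ with $\om_j\in[\om',\om'']$. Since $2/(1+\alpha)<\om'<\om''<2$, the numbers $\mu_j^{-\de}$ stay in a compact subset of $(0,1)$. Hence $\e_j=o(\de)$, while $D_j\ge c'\de$ for some $c'>0$ by Lemma \ref{cons}(b). By \eqref{rec1}, $q_{j+1}\ge\tilde q_{j+1}/2$, so
\[
\theta_j\ge\tilde q_{j+1}/6\ge c'\de/6 .
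\]
Thus \eqref{ratio} applies and gives
\[
\om_j-\om_{j+1}\le C(\tilde q_{j+1}-\tilde q_j)\log(6/\tilde q_{j+1}).
\]
Here $\tilde q_{j+1}=o(1)$ uniformly. Summation yields
\[
\om''-\om'-o(1)\le C\int_0^{o(1)}\log(6/q)\,dq\to0,
\]
a contradiction.

Consequently, if $\om_j\to\om\in(\om_*,\om^*)$, then $\theta_j=q_{j+1}/P_j\to a/(1+a)\in(0,1)$, where now $a=Q(\om)/\om$. This convergence is locally uniform in $\om$. With $L=\log(1+1/a)$, \eqref{ratio} gives in the limit
\[
Q'(\om)=-\frac1L\Big(\frac12-\frac{a^2L}{1+2a}\Big).
\]
Since $\Psi'(a)=2(1+2a)L$ and $\Psi(a)-a\Psi'(a)=1+2a-2a^2L$, we find
\[
\frac d{d\om}\big(\om\Psi(Q/\om)\big)=\Psi(a)-a\Psi'(a)+\Psi'(a)Q'=0 .
\]
Evaluating $\om\Psi(Q/\om)$ at the two endpoints proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Since $0<\beta_*<2$, we have $\e_i=o(\mu_i^{-\de})$. Lemma \ref{cons}(a) shows that $\max_{j\le i}\theta_j\to0$. For $i\ge2$ it also shows that $q_i\le C\mu_{i-1}^{-\de}=o(\mu_i^{-\de})$. By \eqref{one1}, $P_i\to2$, which is the second part of \eqref{E1}. In the same way $P_{i-1}\to2$ if $i\ge2$, so $q_i=(2+o(1))\mu_i/\mu_{i-1}$. Formula \eqref{E3} follows from \eqref{one1} and
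\[
\mu_i\int_{r_{i-1}}^{r_i}\la|f(u_n)|r\,dr=P_i+q_i .
\]
Next,
\[
\frac{2\mu_i}{p_i}=\frac{2\mu_i^2}{\om_i+o(\mu_i^{-\de})}=\mu_i^2+\Big(\frac{\alpha\beta}2+o(1)\Big)\mu_i^\beta .
\]
Inserting this in \eqref{one2} gives the first part of \eqref{E1}.

By \eqref{conc} and \eqref{DG}, $D_i\sim\alpha\de\mu_i^{-\de}$. Hence $q_{i+1}=q_i+D_i+O(\e_i)\sim\alpha\de\mu_i^{-\de}$, and $\mu_{i+1}=\mu_iq_{i+1}/P_i\sim c_*\mu_i^{\beta-1}$. Finally, $p_i\mu_{i+1}\to0$ and $p_i/\mu_{i+1}\to0$. So Lemma \ref{up} gives $e^{2\tau_{i+1}}f(\mu_{i+1})\sim2p_i\sim4/\mu_i$.
\end{proof}

\begin{proof}[Proof of \eqref{apriori}]
By Lemma \ref{few}, the indices with $\mu_i<M$ are bounded in number and carry bounded energy. For the others, \eqref{one1} and \eqref{rec1} give
\[
E_i=\om_i+2\sum_{j<i}D_j+O(\e_i).
\]
If $i\ge2$, then $\beta>1$ by Lemma \ref{cons}(a), and Lemma \ref{cons}(d) gives $2\sum_{j<i}D_j\le\om_1-\om_i$. Therefore
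\[
\max\Big\{\frac2{1+\alpha},\ 2-2\alpha\mu_i^{-\de}\Big\}-C\e_i\le E_i\le2+C\e_i .
\]
By the geometric decay of the heights, $\sum\e_i\le C$ and $\sum\mu_i^{-\de}\le C/\de$ over these indices. Since $\int_B|\nabla u|^2dx=2\pi\sum_iE_i$, we obtain \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We have $\la_n=R_{k+1}^2<\Lambda_{k+1}$, so \eqref{apriori} bounds the energy. Pass to a subsequence along which the parameters converge, the sign of $\beta_n-1$ is constant, and all the $\mu_{i,n}$ and their powers used below converge in $[0,\infty]$. Since the heights decrease, those that diverge are the first $N$.

For $i\le N$ the numbers $\mu_i^{-\de}$ have a common limit $\zeta$. It is $0$ if $\beta_*<2$, and for $\beta_*=2$ we use Lemma \ref{cons}(c). By Theorem \ref{D}, $E_i\to2/(1+\alpha\zeta)$ for $i\le N$. If $\beta_n\le1$, then $N\le1$ by Lemma \ref{cons}(a).

If $N=k+1$, then $\la_n\le C\mu_{k+1}^{-2}\to0$ by \eqref{one2}. By \eqref{y}, $r|u_n'(r)|\le p_{k+1}\to0$ on $(0,1]$. With the equation, this gives $u_n\to0$ in $C^2_{\rm loc}(\overline B\setminus\{0\})$ and proves (i).

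If $N\le k$, Lemma \ref{tail} gives (ii), with $\la_*=X_{k-N+1}^2$ and $u_0(r)=(-1)^NmV(\sqrt{\la_*}\,r)$. It also gives the convergence of the remaining energy.

In both cases weak convergence follows from the energy bound. Integrating \eqref{y}, we get $\la\int_BF(u)\,dx=\frac\pi2u'(1)^2$ for every radial solution. This gives the limit of $I_{\la_n,\beta_n}(u_n)$.

Now let $1\le N\le k$. If $\beta_*=0$, then $m=0$ by Lemma \ref{cons}(a). If $0<\beta_*<2$, then \eqref{E2} gives
\begin{equation}\label{m}
m=\alpha\Big(1-\frac{\beta_*}2\Big)\lim_{n\to\infty}\mu_{N,n}^{\beta_n-1}.
\end{equation}
As $m$ is finite, $\beta_*\le1$ and one of (a)--(d) holds. If $\beta_*=2$, Lemma \ref{cons}(b) shows that $\de\mu_N^{1-\de}$ is bounded. Hence $\mu_N^{-\de}\to1$, which is (e).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{C}]
By Lemma \ref{few}, $\mu_{2,n}\ge M$ for large $n$, so $\beta_n>1$. By a diagonal argument we may assume that $\mu_{k_n+1-l,n}\to m_l\in[0,\infty]$ for each $l\ge0$, and that the parity of $k_n$ and the sign of $u_n(0)$ are constant. The $m_l$ are nondecreasing, and they tend to infinity by Lemma \ref{few}.

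If $m_0=\infty$, then $\la_*=0$ and $u_0=0$, as in the previous proof.

Suppose $m_{l-1}<\infty=m_l$ for some $l\ge1$. Lemma \ref{tail} with $N_n=k_n+1-l$ shows that $\la_*>0$ and that $u_0$ is classical, with $|u_0(0)|=m_{l-1}$. If $\beta_*<2$, then \eqref{m} holds with $m=m_{l-1}$. This proves (i).

Suppose finally that all $m_l$ are finite. For large $l$, Lemma \ref{cons}(a) gives $m_{l-1}\le Cm_l^{\beta_*-1}+C$, so $\beta_*>1$. Whenever $m_l>M$, \eqref{one1} and \eqref{one2} show that $t_{k_n+1-l}$, $p_{k_n+1-l}$ and $1/p_{k_n+1-l}$ are bounded in $n$. Fix one such $l$ and let the Cauchy data at this zero converge. The solution $y_0$ of the limit equation with the limit data is nontrivial. It exists on all of $\mathbb R$, since \eqref{y} bounds its derivative backward in time. By continuous dependence, $y_n\to y_0$ in $C^2_{\rm loc}(\mathbb R)$.

Since $t_{k_n+1}\ge t_{k_n+1-l}$, we have $\la_*>0$ and $u_0(r)=\pm y_0(\log(\sqrt{\la_*}\,r))$. For every large $l$, the function $|y_0|$ attains the value $m_l$ and has a zero to the left of $-\log m_l+C$. This proves (ii).
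\end{proof}

\section{Counterparts}\label{s6}
We now construct the solutions by choosing the initial height.

\begin{proof}[Proof of Theorem \ref{B}]
We choose $\xi_n$ and put $\la_n=R_{k+1}^2$ and $u_n(r)=U_{\xi_n,\beta_n}(R_{k+1}r)$. We use the following elementary fact several times: if $0<d_n\to0$ and $x\in[0,1]$, then there are $K_n\to\infty$ with $K_n^{-d_n}\to x$.

Let $N=0$. Take $\xi_n=m$ if $m>0$. If $m=0$, take $\xi_n\to0$ with $\xi_n^{\beta_n}\to\eta$. Lemma \ref{tail} gives the conclusion.

Let $N\ge1$. Then $N=1$ or $\beta_n>1$. For fixed $\beta\in(1,2)$, the height $\mu_N$ is a continuous function of $\xi$. It tends to $0$ as $\xi\to0$, because $\mu_N\le\xi$. It tends to $\infty$ as $\xi\to\infty$, by Lemma \ref{cons}(b). Hence, for any $K_n\to\infty$, we can choose $\xi_n$ so that $\mu_{N,n}=K_n$.

If $N=k+1$, choose $K_n$ with $K_n^{-\de_n}\to\zeta$. The proof of Theorem \ref{A} gives the conclusion.

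If $N\le k$, it suffices by Lemma \ref{tail} to arrange that $\mu_{N+1,n}\to m$. When $\beta_*=0$ we also need $\mu_{2,n}^{\beta_n}\to\eta$, and in case (e) we need $K_n^{-\de_n}\to1$. We go through the cases of (iii).

In case (a) with $\beta_*>0$, and in case (c), any $K_n$ works by \eqref{E2}. In cases (b) and (d), choose $K_n^{\beta_n-1}\to2m/\alpha$ and apply \eqref{E2}.

In case (a) with $\beta_*=0$, choose $K_n^{-\beta_n}\to\eta$. Lemmas \ref{next} and \ref{cons}(a) give
\[
c/K_n\le\mu_{2,n}\le K_n^{-1+o(1)} .
\]
Thus $\mu_{2,n}\to0$ and $\mu_{2,n}^{\beta_n}\to\eta$.

In case (e), take
\[
K_n=\max\Big\{\frac{2(1+\alpha)m}{N\alpha\de_n},\ \de_n^{-1/2}\Big\}.
\]
Then $K_n^{-\de_n}\to1$. For $j\le N$, Lemma \ref{cons}(c) and (a) give $\mu_j^{-\de}\to1$, $q_{j+1}\to0$ and $\theta_j\to0$. So $\om_j$, $\Omega_j$ and $P_N$ tend to $2/(1+\alpha)$, and $D_j\sim\alpha\de/(1+\alpha)^2$ by \eqref{DG}. Now \eqref{rec1} yields
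\[
\mu_{N+1,n}=\Big(\frac{N\alpha}{2(1+\alpha)}+o(1)\Big)\de_nK_n+o(1)\to m.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{D}]
Given $\de_n\to0$ and $a\in[0,\Psi^{-1}(1+\alpha)]$, put $\zeta=(\Psi(a)-1)/\alpha\in[0,1]$. Choose $K_n\ge\de_n^{-2}$ with $K_n^{-\de_n}\to\zeta$, and then $\xi_n\ge K_n$ with $\xi_n^{-\de_n}\to0$. Let $i=i_n$ be the last index for which $U_{\xi_n,\beta_n}$ has $\mu_i\ge K_n$. It exists because the heights decay geometrically while they exceed $M$.

By Lemma \ref{cons}(b), $\mu_{i+1}\ge1$ for large $n$. Since $\mu_{i+1}<K_n\le\mu_i$, Lemma \ref{cons}(c) gives $\mu_i^{-\de}\to\zeta$. Take $k_n=i_n-1$ and $\la_n=R_{i_n}^2$. Then $\zeta_1=0$, and \eqref{inv} gives the prescribed $a$.
\end{proof}

We finish with the existence conjectures of \cite{N}.

\begin{corollary}
There are sequences $u_n\in S_{1,\la_n,\beta_n}$ which carry exactly one bubble and have each of the following behaviors.
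\begin{enumerate}
\item[(i)] $\beta_n\uparrow1$, $\la_n\to\la_*$ and $u_n\rightharpoonup-v$, where $v\in S_{0,\la_*,1}$ is any given solution with $0<v(0)\le\alpha/2$.
\item[(ii)] $\beta_n=1$, $\la_n\to\la_*\in(0,\Lambda_1)$ and $u_n\rightharpoonup-v$, where $v\in S_{0,\la_*,1}$ and $v(0)=\alpha/2$.
\item[(iii)] $\beta_n\uparrow\beta_*$, $\la_n\to\Lambda_1$ and $u_n\rightharpoonup0$, where $\beta_*\in(0,1]$ is arbitrary.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{B} with $k=N=1$. In (ii), take $\la_*=R_1^2$ and $v(r)=U_{\alpha/2,1}(R_1r)$, where $R_1$ is the first zero of $U_{\alpha/2,1}$.
\end{proof}

Conjecture 6.5 of \cite{N} asks for the behavior (i) when $\la_*$ lies in an interval $(\Lambda^*,\Lambda_1)$. By the definition of $\Lambda^*$, the least energy positive solution satisfies $v(0)<\alpha/2$ there. So (i) proves the conjecture. Parts (ii) and (iii) give the sequences expected in \cite[Remark 6.7]{N}.

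\end{document}
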